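# ON THE EXPLICIT INTEGRATION OF THE EQUATIONS OF A BALL ROLLING IN A QUADRATIC FORCE FIELD

Claude

*Autonomous unpublished manuscript*

**Abstract.** V. V. Kozlov proved that Chaplygin's rolling ball remains integrable by quadratures in a quadratic force field. Explicit solutions have been available when either the field or the area constant vanishes. Here both restrictions are removed. A Lax representation with a spectral parameter and a transformation to the Schottky–Manakov top are found. On almost every level of the integrals the problem is reduced to Jacobi inversion on a curve of genus three, and the rotation numbers are shown to be ratios of periods of one Abelian integral of the first kind. Kozlov's conjecture that Chaplygin's equations cannot be made uniform on all non-resonant tori is also proved. For every strength of the field and every area constant there is an open family of tori in which weak mixing is generic in the sense of Baire. In particular, the equations are not Hamiltonian in the original time.

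*MSC:* 37J60, 37J35.

## 1. Introduction

Integrability of a nonholonomic system is usually established by the Euler–Jacobi theorem, from an invariant measure and sufficiently many first integrals. This theorem leaves two matters unsettled. It does not say through which functions the solutions are expressed. Nor does it say whether the motion on the invariant tori can be made uniform without a change of time.

Both matters arise for a balanced, dynamically non-symmetric ball on a rough plane. S. A. Chaplygin [2] separated the variables for zero area constant and reduced the general case to this one by a linear substitution (see also [4]). V. V. Kozlov [1, Theorem 2] found that the problem stays integrable by quadratures in a field with a quadratic potential. He asked for an explicit integration of the new system. He also asked whether its rotation numbers are ratios of real periods of an Abelian integral, as they are without the field.

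Yu. N. Fedorov [5] integrated Kozlov's system for zero area constant (see also [6]). As far as we know, the general case has remained open. In [7] it is noted that no Lax pair with a spectral parameter was known for Chaplygin's ball or its generalizations, and the existence of one is doubted. Another line of work starts from the Hamiltonian form which the equations acquire after a change of time [8, 9]. In this way A. V. Borisov and I. S. Mamaev [8] transformed the ball without a field, at zero area constant, into the Clebsch system. For nonzero area constant the reduction of the bracket to the standard one in [9] involves elliptic integrals. An equivalence of foliations with the Clebsch system is also known for a related problem of rolling on a sphere [10].

On the second matter, Kozlov conjectured [1, §3] that Chaplygin's equations, unlike the Euler–Poisson equations, are not reducible to uniform motion on every torus, and that the small-denominator series diverges on some non-resonant tori. Numerical evidence was given in [11], where closed trajectories of a resonant torus were found to have different periods (see also [8, 12]).

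In this work Kozlov's system is integrated explicitly for an arbitrary field and nonzero area constant, and his question on rotation numbers is answered affirmatively (Theorems 1 and 2). The inversion formulas omit a set of degenerate levels of measure zero. We then prove the conjecture in a stronger form and extend it to the ball in the field (Theorems 3 and 4). As in [1], we study the closed system for the kinetic moment and the vertical vector. The principal moments of inertia are assumed distinct.

## 2. Families of differential equations on a torus

Consider the equations
$$
\dot\varphi_1=\frac{\lambda_1}{\Phi(\varphi_1,\varphi_2)},\qquad \dot\varphi_2=\frac{\lambda_2}{\Phi(\varphi_1,\varphi_2)},\qquad \varphi_j \bmod 2\pi, \tag{2.1}
$$
where $(\lambda_1,\lambda_2)\ne0$ and $\Phi=\sum\Phi_{mn}e^{i(m\varphi_1+n\varphi_2)}$ is positive and analytic. They preserve the measure $\Phi\,d\varphi_1d\varphi_2$. Reducibility to uniform motion is governed by the series
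$$
\sum_{(m,n)\ne0}\Bigl|\frac{\Phi_{mn}}{m\lambda_1+n\lambda_2}\Bigr|^2 . \tag{2.2}
$$
By Kolmogorov's theorem [3], the equations are reducible for almost all rotation numbers $\lambda_1:\lambda_2$. For exceptional ones the flow may be *weakly mixing*, that is, have no measurable eigenfunctions except constants [3, 13]. Such a flow is not conjugate to a uniform one even by a measurable change of variables.

Call a resonant torus *non-isochronous* if its closed trajectories do not all have the same period. The next statement uses the category argument that goes back to Halmos [14].

**Proposition 1.** *Let (2.1) depend analytically on a parameter $a$ in a connected open subset of $\mathbb R^N$. Suppose that the rotation number is not constant and that the non-isochronous resonant tori are dense. Then for $a$ in a dense $G_\delta$ set the flow is weakly mixing, the torus is non-resonant, and (2.2) diverges.*

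*Proof.* Fix $(m,n)\neq0$ and put $G=\Phi^{-1}e^{i(m\varphi_1+n\varphi_2)}$. Let $U^t$ be the unitary group of the flow in $L^2(\Phi\,d\varphi_1d\varphi_2)$, and set
$$
J(a)=\inf_{T>0}\ \frac1{T^2}\int_0^T\!\!\int_0^T|(U^{t-t'}G,G)|^2\,dt\,dt' .
$$
The expression under the infimum is the integral of $\bigl|T^{-1}\int_0^Te^{i(\xi-\xi')t}dt\bigr|^2$ with respect to the square of the spectral measure of $G$. It is at least the sum of the squared atoms of that measure, and tends to this sum as $T\to\infty$. So $J(a)=0$ exactly when $G$ is orthogonal to all eigenfunctions. Since $J$ is an infimum of continuous functions, its zero set is a $G_\delta$.

Take a non-isochronous resonant torus with $m\lambda_1+n\lambda_2\neq0$. The time integral of $G$ over every closed trajectory vanishes, so $G$ is orthogonal to the invariant functions. An eigenfunction of frequency $\xi\ne0$ is supported by the trajectories whose period lies in $2\pi\mathbb Z/\xi$. There are finitely many of these, because the period is analytic and non-constant. Hence $J(a)=0$, and such $a$ are dense.

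Intersect the zero sets over all $(m,n)$. Only constants are orthogonal to all the functions $G$, so weak mixing holds on a dense $G_\delta$. A weakly mixing flow is non-resonant. If (2.2) converged, the equation $\lambda_1\Psi_{\varphi_1}+\lambda_2\Psi_{\varphi_2}=\Phi-\Phi_{00}$ would have a real solution in $L^2$. Then $\exp i(\varphi_1+\lambda_1\Psi/\Phi_{00})$ would be an eigenfunction of nonzero frequency. ∎

**Proposition 2.** *Suppose that the tori of Proposition 1 are components of regular levels of two first integrals on a four-dimensional manifold. Then there is no neighborhood of any of these tori in which the vector field is Hamiltonian with respect to a smooth symplectic structure.*

This is the obstruction used in [1, 11]. A Hamiltonian would be constant on the non-resonant tori, hence on all tori. Its differential does not vanish, so it is locally independent of one of the two integrals. By the Liouville theorem the resonant tori would be isochronous, contrary to the hypothesis.

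## 3. V. V. Kozlov's problem

Choose units in which the mass of the ball times the square of its radius is one. The equations of [1, §4] are
$$
\dot k=k\times\omega+\varepsilon\,\gamma\times I\gamma,\qquad \dot\gamma=\gamma\times\omega,\qquad k=I\omega+\gamma\times(\omega\times\gamma). \tag{3.1}
$$
Here $\omega$ is the angular velocity, $\gamma$ is the unit vertical vector, $I=\operatorname{diag}(I_1,I_2,I_3)$ with $0<I_1<I_2<I_3$, and $\varepsilon$ is any real number. Let $E$ be the identity matrix and put
$$
A=(I+E)^{-1},\qquad B=E-A=\operatorname{diag}(b_1,b_2,b_3),\qquad 0<b_1<b_2<b_3<1,
$$
$$
\beta=\det B,\qquad s=\operatorname{tr}B,\qquad \eta=\varepsilon\det(I+E),\qquad g=\langle B\gamma,\gamma\rangle^{1/2}.
$$
Kozlov's integrals are the energy $h=\langle k,\omega\rangle+\varepsilon\langle I\gamma,\gamma\rangle$, the area integral $c=\langle k,\gamma\rangle$, and $|k|^2-\eta\langle A\gamma,\gamma\rangle$. With $p=k-c\gamma$, we shall use the constants
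$$
\nu=\beta(|p|^2+\eta g^2),\qquad \delta=\eta\beta^2,\qquad \chi=\beta(h+c^2)-\nu-\delta . \tag{3.2}
$$
A level of the integrals is specified by $c,\nu,\chi$.

For a diagonal matrix $C$ write $C^*=\operatorname{diag}(C_2C_3,C_3C_1,C_1C_2)$. Put $Z=zE-B$, where $z$ is a parameter. Then
$$
Cu\times Cv=C^*(u\times v),\qquad Z^*=(z^2-sz)E+zB+B^*,\qquad \varepsilon I=\eta BA^*. \tag{3.3}
$$
The product $\langle\cdot,\cdot\rangle$ is extended bilinearly to complex vectors.

Introduce new variables and Chaplygin's time by
$$
\Gamma=\frac{B^{1/2}\gamma}{g},\qquad Y=\frac{\beta B^{-1/2}p}{g},\qquad dt=\sqrt\beta\,g\,d\tau . \tag{3.4}
$$
For $c=\varepsilon=0$ these are essentially the variables of [8]. We have $\langle\Gamma,\Gamma\rangle=1$ and $\langle Y,\Gamma\rangle=0$. The inverse formulas are
$$
g=\langle B^{-1}\Gamma,\Gamma\rangle^{-1/2},\qquad \gamma=gB^{-1/2}\Gamma,\qquad k=c\gamma+g\beta^{-1}B^{1/2}Y. \tag{3.5}
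$$

**Proposition 3.** *For given values of $c$ and $\nu$, equations (3.1) take the form*
$$
\frac{d\Gamma}{d\tau}=\Gamma\times(AY+cB^*\Gamma),\qquad \frac{dY}{d\tau}=Y\times AY+\nu\,\Gamma\times A^*\Gamma+c\,BY\times A\Gamma . \tag{3.6}
$$

*Proof.* With $\vartheta=c+\langle\omega,\gamma\rangle$, the definition of $k$ gives
$$
\omega=Ap+\vartheta A\gamma,\qquad g^2\vartheta=c+\langle Ap,\gamma\rangle .
$$
Hence $\dot\gamma\times\gamma=Ap+c\gamma-\vartheta B\gamma$, and
$$
g^3\frac d{dt}\frac\gamma g=B\gamma\times(\dot\gamma\times\gamma)=B\gamma\times(Ap+c\gamma). \tag{3.7}
$$
Put $N=\gamma\times p$. Since $\gamma,p,N$ are mutually orthogonal,
$$
N\otimes N+p\otimes p+|p|^2\gamma\otimes\gamma=|p|^2E . \tag{3.8}
$$
We have $\dot p=p\times\omega+\eta\gamma\times A^*\gamma$ and $g\dot g=\langle\gamma,A^*N\rangle$. Therefore
$$
g^3\frac d{dt}\frac pg=p\times Ap+c\,p\times A\gamma+\eta g^2\gamma\times A^*\gamma+K,
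$$
$$
K=p\times\bigl(\langle Ap,\gamma\rangle A\gamma-\langle A\gamma,\gamma\rangle Ap\bigr)-\langle\gamma,A^*N\rangle p .
$$
The vector in parentheses equals $\gamma\times A^*N$. By (3.8),
$$
K=\langle p,A^*N\rangle\gamma-\langle\gamma,A^*N\rangle p=A^*N\times N=|p|^2\gamma\times A^*\gamma+p\times A^*p .
$$
The total coefficient of $\gamma\times A^*\gamma$ is thus the first integral $\nu/\beta$. Since $A+A^*=(2-s)E+B^*$, we obtain
$$
g^3\frac d{dt}\frac pg=p\times B^*p+\frac\nu\beta\,\gamma\times A^*\gamma+c\,p\times A\gamma . \tag{3.9}
$$
Substitute (3.5) in (3.7) and (3.9), and apply the first identity (3.3) with $C=B^{\pm1/2}$. This gives (3.6). ∎

The field (3.6) is the member $V=V_1$ of the family
$$
V_z:\qquad \Gamma'=\Gamma\times(ZY+cB^*\Gamma),\qquad Y'=Y\times ZY+\nu\,\Gamma\times Z^*\Gamma+c\,BY\times Z\Gamma .
$$
By (3.3), $V_z=V_0+zW$, where
$$
W:\qquad \Gamma'=\Gamma\times Y,\qquad Y'=\nu\,\Gamma\times B\Gamma+c\,BY\times\Gamma .
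$$
Put
$$
\ell(z)=c^2z+\nu,\qquad P(z)=\det Z,\qquad \rho_0=\sqrt\ell,\qquad \rho=\operatorname{diag}(\rho_1,\rho_2,\rho_3)=Z^{1/2},\qquad w=\rho_0\rho_1\rho_2\rho_3,
$$
and define
$$
M=Y+cz\Gamma,\qquad L=\rho M+\rho_0\rho^*\Gamma,\qquad \Theta=(\rho_0\rho+c\rho^*)\Gamma,
$$
$$
\Omega=\rho^*M+\rho_0\rho\,\bigl((\operatorname{tr}Z)E-Z\bigr)\Gamma+c(\det\rho)\,\rho\Gamma .
$$
For $c=0$, $L$ is the vector that Kötter [15] used for the Clebsch system.

**Theorem 1.** *For every $\varepsilon$, every solution of (3.1) and every $z$,*
$$
\frac{dL}{d\tau}=\bigl(\Omega+(1-z)\Theta\bigr)\times L. \tag{3.10}
$$
*More precisely, $L'=\Omega\times L$ along $V_z$ and $L'=\Theta\times L$ along $W$. Moreover,*
$$
\langle L,L\rangle=R(z,w):=2czw+2c^2z^3+(\nu-c^2s)z^2+\chi z+\delta . \tag{3.11}
$$

*Proof.* In the variables $M,\Gamma$ the two fields are
$$
V_z:\quad \Gamma'=\Gamma\times(ZM+cZ^*\Gamma),\qquad M'=M\times ZM+\ell\,\Gamma\times Z^*\Gamma-c\,ZM\times Z\Gamma,
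$$
$$
W:\quad \Gamma'=\Gamma\times M,\qquad M'=\ell\,\Gamma\times B\Gamma+c\,\Gamma\times ZM .
$$
By cyclic symmetry it is enough to consider $L_1=\rho_1M_1+\rho_0\rho_2\rho_3\Gamma_1$. Its derivative along $V_z$ and the component $\Omega_2L_3-\Omega_3L_2$ both equal
$$
\begin{aligned}
&\rho_1(Z_3-Z_2)M_2M_3+(\ell\rho_1+c\rho_0\rho_2\rho_3)Z_1(Z_2-Z_3)\Gamma_2\Gamma_3\\
&\quad+(\rho_0\rho_2\rho_3Z_3+c\rho_1Z_2Z_3)\Gamma_2M_3-(\rho_0\rho_2\rho_3Z_2+c\rho_1Z_2Z_3)\Gamma_3M_2 .
\end{aligned}
$$
Its derivative along $W$ and the component $\Theta_2L_3-\Theta_3L_2$ both equal
$$
\ell\rho_1(Z_2-Z_3)\Gamma_2\Gamma_3+(\rho_0\rho_2\rho_3+c\rho_1Z_3)\Gamma_2M_3-(\rho_0\rho_2\rho_3+c\rho_1Z_2)\Gamma_3M_2 .
$$
As $V=V_z+(1-z)W$, this proves (3.10).

Next, $\langle L,L\rangle=\langle ZM,M\rangle+2czw+\ell\langle Z^*\Gamma,\Gamma\rangle$. Expanding by (3.3), we see that (3.11) amounts to
$$
\begin{aligned}
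\delta&=\nu\langle B^*\Gamma,\Gamma\rangle-\langle BY,Y\rangle,\\
\chi&=\langle Y,Y\rangle-2c\langle BY,\Gamma\rangle+\nu\langle B\Gamma,\Gamma\rangle+c^2\langle B^*\Gamma,\Gamma\rangle-\nu s .
\end{aligned} \tag{3.12}
$$
The first equality is the definition of $\nu$, because $\langle B^*\Gamma,\Gamma\rangle=\beta/g^2$ and $\langle BY,Y\rangle=\beta^2|p|^2/g^2$.

For the second, start from $h+c^2=\langle Ap,p\rangle+g^2\vartheta^2+\varepsilon\langle I\gamma,\gamma\rangle$. By (3.8),
$$
g^2\langle Bp,p\rangle-\langle Bp,\gamma\rangle^2=\langle B^*N,N\rangle=|p|^2\bigl(\operatorname{tr}B^*-\langle B^*\gamma,\gamma\rangle\bigr)-\langle B^*p,p\rangle .
$$
Using also $B+B^*-(\operatorname{tr}B^*)E=BA^*-\beta E$, we find
$$
g^2(h+c^2)=\langle B^*p,p\rangle-2c\langle Bp,\gamma\rangle+c^2+\frac\nu\beta\langle BA^*\gamma,\gamma\rangle-\beta|p|^2 .
$$
Multiplication by $\beta/g^2$ gives
$$
\beta(h+c^2)=\langle Y,Y\rangle-2c\langle BY,\Gamma\rangle+c^2\langle B^*\Gamma,\Gamma\rangle+\nu\langle A^*\Gamma,\Gamma\rangle-\langle BY,Y\rangle .
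$$
Since $A^*=(1-s)E+B+B^*$, this is the second equality (3.12). ∎

Under the usual identification of $\mathbb C^3$ with $so(3,\mathbb C)$, (3.10) is a Lax equation. Its coefficients contain the first integrals $c,\nu$, which may be regarded as functions of $k,\gamma$. Division by $\sqrt\beta\,g$ gives a Lax equation in the original time. The field $W$ preserves $\langle\Gamma,\Gamma\rangle$, $\langle Y,\Gamma\rangle$ and both functions (3.12). It therefore defines an analytic field on the phase space of (3.1), tangent to all levels of the integrals.

**Proposition 4.** *Let $c\neq0$, and suppose that $z_*=-\nu/c^2$ differs from $b_1,b_2,b_3$. Put $\operatorname{diag}(a_1,a_2,a_3)=\rho^*|_{z=z_*}$ and $S_i=-(Y_i+cz_*\Gamma_i)/(ca_i)$. Then (3.6) becomes*
$$
\Gamma'=\Gamma\times\frac{\partial H}{\partial\Gamma},\qquad S'=S\times\frac{\partial H}{\partial S},
$$
$$
H=\frac c2\sum_i\Bigl(a_i^2(\Gamma_i^2+S_i^2)-2\,\frac{a_1a_2a_3}{a_i}\,\Gamma_iS_i\Bigr)-c(1-z_*)\sum_i a_i\Gamma_iS_i .
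$$

Indeed, at $z=z_*$ we have $\rho_0=0$, $S=-L/(c\det\rho)$ and $a_1a_2a_3/a_i=Z_ia_i$. Consequently $\Omega+(1-z)\Theta=\rho^*(M+cA\Gamma)=-\partial H/\partial S$. Also $\Gamma'=\Gamma\times(AM+cZ^*\Gamma)$, and $AM+cZ^*\Gamma=\partial H/\partial\Gamma$.

These are the equations of the Schottky–Manakov top on $so(4)=so(3)\oplus so(3)$ [16, 17]. The substitution is real if $z_*\notin[b_1,b_3]$, and in particular whenever $\varepsilon\ge0$.

## 4. Reduction of V. V. Kozlov's problem to the Abel equations

The Schottky–Manakov top is known to be linearized on a Prym variety [18]. To determine the rotation numbers we need explicit differentials, so we derive the Abel equations directly from Theorem 1. We follow Sklyanin's idea [19] of using the zeros of one entry of the Lax matrix. The isotropic vector that selects this entry is of the kind used for the Clebsch system in [20].

Let $c\ne0$ and $z_*\ne b_i$. The curve $\mathcal E:\ w^2=\ell(z)P(z)$ is elliptic. Denote by $O$ its point $(z_*,0)$, and by $\infty_\pm$ its points at infinity, where
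$$
w=\pm\Bigl(cz^2+\frac{\nu-c^2s}{2c}\,z+O(1)\Bigr). \tag{4.1}
$$
The function $R/\ell$ has a double pole at $\infty_+$, at most a double pole at $O$, and no other poles. Call the level $(c,\nu,\chi)$ *nondegenerate* if $c\neq0$, $z_*\ne b_i$, and $R/\ell$ has four simple zeros.

For fixed $c\ne0$ and $\nu\notin\{0,-c^2b_i\}$, only finitely many $\chi$ are degenerate. To see this, write $R=R_0+\chi z$. Each of $O$, $\infty_-$ and the two points over $z=0$ excludes at most one value of $\chi$. A multiple zero elsewhere requires $-\chi$ to be a critical value of $R_0/z$. Together with Sard's theorem, this shows that almost all levels are regular and nondegenerate.

On a nondegenerate level the curve
$$
\mathcal C:\qquad w^2=\ell(z)P(z),\qquad \mu^2=-R(z,w)/\ell(z)
$$
is a double cover of $\mathcal E$ with four branch points, so its genus is three. The function $x=z+cw/\ell$ has simple poles at $O$ and $\infty_+$ and no others. Hence
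$$
\theta_0=\frac{dz}w,\qquad \theta_1=\frac{dz}{2w\mu},\qquad \theta_2=\frac{(x-1)\,dz}{2w\mu}
$$
form a basis of the holomorphic differentials on $\mathcal C$.

Choose $\alpha\in\mathbb C^3$ with $\alpha_i^2=1/P'(b_i)$. Then $\langle\alpha,\alpha\rangle=\langle B\alpha,\alpha\rangle=0$ and $\langle B\alpha,B\alpha\rangle=1$. It follows that $\alpha\times B\alpha=\pm i\alpha$, and we arrange the plus sign by changing the sign of $\alpha$ if necessary. Write $\Gamma^{(j)}=\langle\Gamma,B^j\alpha\rangle$ and $Y^{(j)}=\langle Y,B^j\alpha\rangle$.

The vector $n=\rho\alpha$ is isotropic, and
$$
f=\langle L,n\rangle=(w+cz^2)\Gamma^{(0)}+z\bigl(Y^{(0)}-c\Gamma^{(1)}\bigr)-Y^{(1)} \tag{4.2}
$$
is a rational function on $\mathcal E$ with poles bounded by $2\infty_++\infty_-$.

For real states $f\not\equiv0$. Otherwise $\Gamma^{(0)}=Y^{(1)}=0$ and $Y^{(0)}=c\Gamma^{(1)}$. Since $\alpha_2$ is imaginary and $\tilde\alpha=(\alpha_1,0,\alpha_3)$ is real, we get $\Gamma_2=Y_2=0$ and $\Gamma\perp\tilde\alpha$. Then $Y\parallel\tilde\alpha$, and $Y^{(1)}=0$ forces $Y=0$. So $\Gamma$ is orthogonal to $B\tilde\alpha$ as well, which is impossible.

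The divisor $(f)+2\infty_++\infty_-$ therefore consists of three points. At each of them $L\perp n$, so that
$$
n\times L=\rho_0\mu\,n, \tag{4.3}
$$
where necessarily $\mu^2=-R/\ell$. This lifts the three points to points $Q_j=(z_j,w_j,\mu_j)$ of $\mathcal C$.

The vector $v=\rho^*\alpha$ satisfies $\langle v,v\rangle=1$, $\langle v,n\rangle=0$ and $n\times v=in$. So at the zeros of $f$,
$$
-i\mu=\frac{\langle L,v\rangle}{\rho_0}=\frac w\ell\langle M,\alpha\rangle+\langle Z^*\Gamma,\alpha\rangle .
$$
Subtracting $f/c$, we obtain
$$
-i\mu_j=C_1\frac{w_j}{\ell(z_j)}+C_2z_j+C_3, \tag{4.4}
$$
$$
C_1=Y^{(0)}-\frac\nu c\Gamma^{(0)},\qquad C_2=2\Gamma^{(1)}-s\Gamma^{(0)}-\frac{Y^{(0)}}c,\qquad C_3=\langle\Gamma,B^*\alpha\rangle+\frac{Y^{(1)}}c .
$$

The divisor $D=Q_1+Q_2+Q_3$ is defined and continuous even when its points collide or pass over $O,\infty_\pm$. Indeed, the quotients $\rho_i/\rho_0$ are locally meromorphic on $\mathcal E$. The vector $L/\rho_0$ has components $(\rho_i/\rho_0)\bigl(Y_i+(cz+w/Z_i)\Gamma_i\bigr)$. Like $\mu$, it has only simple poles, at $O$ and $\infty_+$. The vector $n/\rho_0$ has no zeros and one simple pole, at $O$. Clear these poles by a local parameter and denote the results by $\hat L,\hat\mu,\hat n$. Then $D$ is given by $\langle\hat L,\hat n\rangle=0$ and $\hat n\times\hat L=\hat\mu\hat n$, with $\hat n\ne0$.

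**Theorem 2.** *Let $\varepsilon$ be arbitrary, and let $T$ be a connected component of a regular nondegenerate level of the integrals of (3.1). Then*

*1) along every motion on $T$,*
$$
\sum_{j=1}^3\int_{Q_j(0)}^{Q_j(\tau)}(\theta_0,\theta_1,\theta_2)=(0,\tau,0); \tag{4.5}
$$

*2) on an open dense subset of $T$, the vectors $\Gamma,Y$ are rational symmetric functions of $Q_1,Q_2,Q_3$, given by (4.8) below, and so are expressed through theta functions of $\mathcal C$ with arguments linear in $\tau$;*

*3) $T$ is a torus on which (3.1) has the form (2.1) with $\Phi=\sqrt\beta\,g$, and the rotation number is, up to sign, the ratio of two real periods of the Abelian integral of the first kind*
$$
\int\frac{z-1+c\,w/\ell(z)}{\sqrt{-P(z)R(z,w)}}\,dz . \tag{4.6}
$$

*Proof.* 1) Fix $c,\nu$ and consider complex states on $\langle\Gamma,\Gamma\rangle=1$, $\langle Y,\Gamma\rangle=0$ near a point of $T$, with $\chi,\delta$ given by (3.12). If $\Gamma^{(0)}\ne0$, write
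$$
f=\Gamma^{(0)}(w+cz^2+f_1z+f_0).
$$
Then $Y^{(0)},Y^{(1)}$ are coordinates in the plane $Y\perp\Gamma$, so $f_0,f_1$ and $\Gamma$ may be varied independently. For generic $f_0,f_1$ the zeros of $f$ are distinct and finite, with $w_j\ne0$. For fixed $f_0,f_1$, formula (4.4) makes each $\mu_j$ a nonzero linear form in $\Gamma$. So generically $\mu_j\neq0$ as well.

The local Abel sums are continuous in the state and holomorphic off a proper analytic subset. Hence they are holomorphic, and it is enough to differentiate them at generic states.

Suppose $L'=\Xi\times L$, and put $N_\Xi=\rho_0\langle\Xi,n\rangle$. At a zero of $f$, (4.3) gives $f'=\langle\Xi,L\times n\rangle=-\mu N_\Xi$. Thus $z_j'=\mu_jN_\Xi/(df/dz)$. For $\phi=1$ and $\phi=x$ we get
$$
\Bigl(\sum_j\int^{Q_j}\phi\,\theta_1\Bigr)'=\frac12\sum_{f=0}\operatorname{Res}\frac{\phi N_\Xi\,dz}{wf}=-\frac12\sum_{\infty_\pm}\operatorname{Res}\frac{\phi N_\Xi\,dz}{wf}. \tag{4.7}
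$$
There are no other poles, since in both cases below $N_\Xi$ is a polynomial in $z,w$ vanishing at $O$.

For the field $W$ we have $\Xi=\Theta$ and $N_\Xi=\ell\,(x\Gamma^{(0)}-\Gamma^{(1)})$. At $\infty_-$ the function $x$ is bounded and $N_\Xi/(wf)=O(z^{-2})$. At $\infty_+$ we have $x\sim2z$ and $N_\Xi/(wf)\sim z^{-2}$. So (4.7) equals $0$ for $\phi=1$ and $1$ for $\phi=x$.

For the field $V_0$ we have $\Xi=\Omega-z\Theta$ and
$$
N_\Xi=w\bigl(Y^{(0)}-c\Gamma^{(1)}+cz\Gamma^{(0)}\bigr)+\ell\sum_i\alpha_iZ_i(z-s+b_i)\Gamma_i .
$$
Since $z(z-s+b_i)=Z_i^*-B_i^*$, it follows that
$$
zN_\Xi=wf+wY^{(1)}-\ell\langle ZB^*\Gamma,\alpha\rangle .
$$
Hence $N_\Xi/(wf)-1/z$ is $O(z^{-3})$ at $\infty_+$ and $O(z^{-2})$ at $\infty_-$. Only $\phi\,dz/z$ contributes to the residues. For $\phi=1$ their sum is $-2$. For $\phi=x$ it is zero, because $x(z,w)+x(z,-w)=2z$. So (4.7) equals $1$ for $\phi=1$ and $0$ for $\phi=x$.

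Let $\xi_m=\sum_j\int^{Q_j}\theta_m$. As $V=V_0+W$, we have shown that
$$
d\xi_1(V)=1,\qquad d\xi_2(V)=0,\qquad d\xi_1(W)=0,\qquad d\xi_2(W)=1 .
$$
Finally, $\xi_0$ is constant by Abel's theorem on $\mathcal E$. This proves (4.5).

2) The last relations show that $V,W$ span the tangent planes of $T$, and that $d\xi_1,d\xi_2$ are real, independent closed forms on $T$.

Say that $D$ is in *general position* if it projects to three distinct finite points of $\mathcal E$ other than $O$. Then $\Gamma^{(0)}\ne0$, and $f_0,f_1$ are determined by the linear equations $w_j+cz_j^2+f_1z_j+f_0=0$.

The linear equations (4.4) determine $C_1,C_2,C_3$. Indeed, suppose a combination of $w/\ell$, $z$, $1$ vanishes at the three points. Its quotient by $f$ has at most one simple pole and vanishes at $\infty_+$, so it is zero. Now the definitions of $f_0,f_1,C_1,C_2,C_3$ give
$$
\begin{gathered}
\Gamma^{(0)}=\frac{c\,(C_1-cC_2)}{2cf_1-\nu+c^2s},\qquad Y^{(0)}=C_1+\frac\nu c\Gamma^{(0)},\qquad Y^{(1)}=-f_0\Gamma^{(0)},\\
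\Gamma^{(1)}=\frac{Y^{(0)}-f_1\Gamma^{(0)}}c,\qquad \langle\Gamma,B^*\alpha\rangle=C_3-\frac{Y^{(1)}}c,\qquad \langle Y,\Gamma\rangle=0 .
\end{gathered} \tag{4.8}
$$
The denominator is nonzero by (4.1), since $f$ has a pole at $\infty_-$. The triples $\alpha,B\alpha,B^*\alpha$ and $\alpha,B\alpha,\Gamma$ are bases of $\mathbb C^3$. So (4.8) determines first $\Gamma$ and then $Y$.

Among the divisors lying over the projective plane $|2\infty_++\infty_-|$, those not in general position form an algebraic curve. The special divisors of degree three also have a one-dimensional image in the Jacobian of $\mathcal C$. The Abel image of an open piece of $T$ is an open piece of a real plane whose complex span is two-dimensional, so it lies in no complex curve. Thus $D$ is nonspecial and in general position on an open dense subset of $T$.

By the Jacobi inversion theorem, a nonspecial divisor of degree three on $\mathcal C$ is determined by its Abel image, and rational symmetric functions of its points are rational expressions in theta functions of that image [21, ch. 2]. This proves the second assertion.

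3) The fields $V,W$ are dual to closed forms, so they commute. The surface $T$ is compact, because the energy bounds $k$. Hence $T$ is a torus with angle variables in which $V$ has constant components $\lambda_1,\lambda_2$. In these variables $2\pi\,d\xi_2=\Delta_1d\varphi_1+\Delta_2d\varphi_2$, with $\Delta_1,\Delta_2$ real and not both zero. The number $\Delta_m$ is the integral of $\theta_2$ over the cycle traced by $Q_1,Q_2,Q_3$ when $\varphi_m$ makes a full turn. From $d\xi_2(V)=0$ we get $\lambda_1:\lambda_2=-\Delta_2:\Delta_1$. It remains to note that $(w\mu)^2=-PR$. ∎

The original variables are recovered from (3.5), and the original time from
$$
t=\beta\int\langle B^*\Gamma,\Gamma\rangle^{-1/2}\,d\tau .
$$
At $c=0$ the polynomial $PR$ has degree at most five, and after a shift of $z$ the integral (4.6) takes the form $\int z\,dz/\sqrt{P_5(z)}$ of [1, Proposition 3].

*Remark.* Since the integrals are functionally independent [1], regular nondegenerate levels fill a dense subset of the phase space. Therefore $[V,W]=0$ everywhere, including at $c=0$. By the usual construction of angle variables, on any analytic family of compact regular levels where $V,W$ are independent, equations (3.1) take the form (2.1), locally with analytic dependence on the parameters.

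## 5. S. A. Chaplygin's problem in the original time

We first recall the classical separation of variables at $c=0$ [2, 5] in our notation. Let $u_1\le u_2$ be the roots of $\langle Z^*\Gamma,\Gamma\rangle=(z-u_1)(z-u_2)$, and let $y_j$ be the value of $\det(Z^*\Gamma,\Gamma,Y)$ at $z=u_j$. The Gram determinant of $\rho^*\Gamma,\rho\Gamma,\rho Y$ gives $y_j^2=-P(u_j)R(u_j)$.

Along $W$ we have $u_1'=2y_1/(u_2-u_1)$ and $u_2'=-2y_2/(u_2-u_1)$. Along $V_z$ with $z=u_2$ the derivative of $u_1$ vanishes, since $Z^*(u_1)\Gamma$, $\Gamma$ and $Z(u_2)Y$ are all orthogonal to $Z^*(u_2)\Gamma$. The same holds with the indices exchanged. Consequently
$$
\frac{du_1}{d\tau}=\frac{2(1-u_2)y_1}{u_2-u_1},\qquad \frac{du_2}{d\tau}=-\frac{2(1-u_1)y_2}{u_2-u_1},\qquad dt=\frac{\beta\,d\tau}{\sqrt{u_1u_2}} . \tag{5.1}
$$

For the rest of this section let $\varepsilon=c=0$ and $k\ne0$. Put $\kappa=-\chi/\nu=1-h/|k|^2$, and choose the unit of time so that $\nu=1$.

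The states with this value of $\nu$ form one orbit of $SO(3)$. The energy is critical on it when $(k+\langle\omega,\gamma\rangle\gamma)\times\omega=I\omega\times\omega=0$. Together with $c=\langle I\omega,\gamma\rangle=0$, this gives $\kappa=b_i$. So the nonempty regular levels are those with $\kappa\in(b_1,b_2)\cup(b_2,b_3)$.

Let $e_1<e_2<e_3<e_4$ be the numbers $b_1,b_2,b_3,\kappa$ in increasing order. Then
$$
y_j^2=P_5(u_j),\qquad P_5(z)=-z\prod_{i=1}^4(z-e_i),\qquad 0<e_1,\quad e_4<1 .
$$
The set $\Gamma_1\Gamma_2\Gamma_3\neq0$ is dense in the level. Indeed, on an open piece with $\Gamma_i=0$, equations (3.6) would make $Y$ parallel to the $i$-th axis, and the piece would be a curve. On this dense set $b_1<u_1<b_2<u_2<b_3$, and the pairs $(u_j,y_j)$ determine the state up to finitely many choices. It follows that $u_1\in[e_1,e_2]$ and $u_2\in[e_3,e_4]$. The fields $V,W$ project to independent fields on the product of the two corresponding ovals of $y^2=P_5(z)$. Each component of the level is thus a torus that covers this product with finitely many sheets.

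**Theorem 3.** *Let $\varepsilon=c=0$. Then*

*1) every resonant torus of a regular level is non-isochronous;*

*2) for $\kappa$ in a dense $G_\delta$ subset of $(b_1,b_3)$, the invariant tori are non-resonant, the flow on them is weakly mixing, and the series (2.2) diverges;*

*3) on the manifold $c=0$, equations (3.1) are not Hamiltonian in any neighborhood of a regular torus.*

*Proof.* Introduce a parameter $\sigma$ by $d\sigma=2(1-u_1)(1-u_2)(u_2-u_1)^{-1}d\tau$. Then (5.1) becomes
$$
\frac{(1-u_j)\,du_j}{y_j}=\pm d\sigma,\qquad dt=\frac\beta2\bigl(\psi_0(u_1)\psi_1(u_2)-\psi_1(u_1)\psi_0(u_2)\bigr)d\sigma, \tag{5.2}
$$
where $\psi_0(z)=z^{-1/2}$ and $\psi_1(z)=z^{1/2}/(1-z)$.

Let $d_0,d_1,d_2$ be the integrals of $(1-z)|P_5(z)|^{-1/2}$ over $(-\infty,0)$, $(e_1,e_2)$, $(e_3,e_4)$ respectively. Let $u_1(\sigma),u_2(\sigma)$ be the solutions with $u_1(0)=e_2$ and $u_2(0)=e_3$. They are even, with periods $2d_1$ and $2d_2$. Every trajectory has the form $\bigl(u_1(\sigma),u_2(\sigma+\xi)\bigr)$ for some constant $\xi$.

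Consider in the upper half-plane the Schwarz–Christoffel integral
$$
\sigma(z)=\int_{e_3}^z\frac{(1-z)\,dz}{\sqrt{P_5(z)}},
$$
with the root positive on $(e_3,e_4)$. The image of the real axis turns left through a right angle at each branch point and reverses direction at $z=1$. Its vertices are therefore as follows.

| $z$ | $e_3$ | $e_4$ | $1$ | $\infty$ | $0$ | $e_1$ | $e_2$ |
|---|---|---|---|---|---|---|---|
| $\sigma(z)$ | $0$ | $d_2$ | $d_2+iH_*$ | $d_2+iH_0$ | $d_1+iH_0$ | $d_1+iH_1$ | $iH_1$ |

Here $H_0,H_1,H_*$ are real, both $H_1$ and $H_*$ exceed $\max(0,H_0)$, and
$$
d_1=d_0+d_2 . \tag{5.3}
$$
By the argument principle, the half-plane is mapped conformally onto the interior of the polygon
$$
[0,d_2]\times[0,H_1]\ \cup\ [d_2,d_1]\times[H_0,H_1],
$$
cut from below along $\operatorname{Re}\sigma=d_2$ up to the point $\sigma(1)$. The angle at this point is $2\pi$, so it is interior to the polygon and $H_*<H_1$.

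On the rectangle $[0,d_2]\times[0,H_*]$ the inverse map continues $u_2(\sigma)$ and is real on the vertical sides. By reflection, $u_2$ extends to a $2d_2$-periodic function, continuous on the strip $0\le\operatorname{Im}\sigma\le H_*$ and holomorphic inside. It takes no values in $(-\infty,0]$, and it equals $1$ only at $\sigma\equiv d_2+iH_*\pmod{2d_2}$.

Now let the torus be resonant, so that $d_1=md$ and $d_2=nd$ with coprime $m,n$. For $\varpi=\pi q/d$, $q=1,2,\dots$, put
$$
X_{ij}=\int_0^{d_j}\psi_i(u_j(\sigma))\cos\varpi\sigma\,d\sigma,\qquad i=0,1,\quad j=1,2 .
$$
The period of a trajectory is obtained by integrating $dt$ in (5.2) over a fixed multiple of $2mnd$. As a function of $\xi$, its Fourier coefficient at $\cos\varpi\xi$ is a positive multiple of $X_{01}X_{12}-X_{11}X_{02}$.

To compute this determinant, integrate the form
$$
\psi_i(z)\cos\varpi\bigl(\sigma(z)-\sigma(0)\bigr)\,d\sigma(z)
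$$
along the real axis, passing above $z=0$. It is holomorphic in the upper half-plane and is $O(z^{-2})\,dz$ at infinity, so the integral is zero. We take its real part.

On the vertical sides of the polygon and on the cut, $\psi_i$ and the cosine are real, because $\varpi d_1,\varpi d_2\in\pi\mathbb Z$, while $d\sigma$ is imaginary. On $(-\infty,0)$ the cosine and $d\sigma$ are real, while $\psi_i$ is imaginary. None of these parts contributes. The small half-circle about $0$ gives $\pi(e_1e_2e_3e_4)^{-1/2}$ for $i=0$ and zero for $i=1$. Adding the two remaining sides, we obtain
$$
\begin{aligned}
X_{01}\cosh\varpi(H_1-H_0)-X_{02}\cosh\varpi H_0&=(-1)^{qm}\pi(e_1e_2e_3e_4)^{-1/2},\\
X_{11}\cosh\varpi(H_1-H_0)-X_{12}\cosh\varpi H_0&=0 .
\end{aligned}
$$
Therefore
$$
X_{01}X_{12}-X_{11}X_{02}=\frac{(-1)^{qm}\,\pi\,X_{12}}{\sqrt{e_1e_2e_3e_4}\,\cosh\varpi(H_1-H_0)} . \tag{5.4}
$$

If the torus were isochronous, $X_{12}$ would vanish for all $q\ge1$. Up to a common factor these numbers are the Fourier coefficients of the even $2d$-periodic function
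$$
\sum_{j=0}^{n-1}\psi_1\bigl(u_2(\sigma+2jd)\bigr).
$$
This function would be constant on the real axis, hence in the strip. But as $\sigma\to d_2+iH_*$, the term with $j=0$ tends to infinity and the others stay bounded. The contradiction proves 1).

By (5.3), $d_2/d_1<1$. As $\kappa\to b_2$ from either side, $e_2$ and $e_3$ merge, so $d_2\to\infty$ while $d_0$ stays bounded. Thus $d_2/d_1\to1$, and the rotation number is a non-constant analytic function on each of the two intervals of $\kappa$. Resonant tori are therefore dense. Assertions 2) and 3) follow from Propositions 1 and 2. ∎

*Remark.* Assertion 2) proves the conjecture of [1, §3]. By Kolmogorov's theorem the set of these $\kappa$ has measure zero, so "dense $G_\delta$" cannot be replaced by "almost all".

## 6. Motions with large energy

We return to arbitrary $\varepsilon$ and $c$, and keep the notation $\kappa=-\chi/\nu$.

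**Theorem 4.** *Let $\varepsilon,c$ be any real numbers. Let $\kappa_0\in(b_1,b_2)\cup(b_2,b_3)$ lie outside the discrete set of critical points of $d_2/d_1$. Then there are an open interval $\mathcal I\ni\kappa_0$ and a number $\nu_0$ such that*

*1) all levels with $\kappa\in\mathcal I$, $\nu>\nu_0$ are regular and consist of tori;*

*2) for a dense $G_\delta$ set of these $(\kappa,\nu)$, the tori are non-resonant, the flow of (3.1) on them is weakly mixing, and (2.2) diverges;*

*3) on the manifold $\langle k,\gamma\rangle=c$, equations (3.1) are not Hamiltonian in any neighborhood of any of the tori in 1).*

*Proof.* Put $r=\nu^{-1/2}$ and substitute $k=\tilde k/r$, $t=r\tilde t$. The level $(c,\nu,\chi)$ becomes the level $(rc,1,-\kappa)$ of the same system with $r^2\varepsilon$ in place of $\varepsilon$. These levels, and the fields $V,W$ on them, depend analytically on $(\kappa,r)$ for $r$ of either sign. At $r=0$ we get the compact regular levels of Section 5, on which $V,W$ are independent. Both properties persist near $(\kappa_0,0)$. By the remark in Section 4, each component gives an analytic family of the form (2.1).

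By the choice of $\kappa_0$, the rotation number and $r$ are local coordinates near $(\kappa_0,0)$. Take a rectangle in these coordinates and fix a rational rotation number in it. The period of a closed trajectory is an analytic function of $r$ and of the parameter labelling the trajectories. By Theorem 3 it is non-constant in the latter at $r=0$. So the same is true for all $r$ outside a discrete set. Non-isochronous resonant tori are thus dense in the rectangle, and in particular in its half $r>0$. It remains to apply Propositions 1 and 2. ∎

Thus, for a ball with three distinct moments of inertia, the change of time in the Hamiltonian representation of [8, 9] cannot be dispensed with, whatever the strength of the field and the value of the area constant.
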